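\documentclass{article}

\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newenvironment{proof}[1][Proof]{\par\medskip\noindent\textbf{#1:}\ }{\hfill$\square$\par\medskip}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Tr}{Tr}

\title{An Elementary Proof of the Four Moment Theorem\\ for Linear Statistics of Non-Hermitian Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Kopel's theorem that two independent entry matrices which match to four moments have the same limiting linear statistics. It applies to every compactly supported $C^2$ test function, including those whose support meets the spectral edge, and it gives a polynomial rate. No local law, rigidity estimate or least singular value theorem is quoted. The probabilistic inputs are the Berry--Esseen theorem and the classical moment bounds for linear and quadratic forms.
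\end{abstract}

\section{Introduction}

The subject of this paper is the fluctuation of the spectrum of a large non-Hermitian random matrix. Given an $n\times n$ random matrix with eigenvalues $\lambda_j$ and a test function $f$, put
\[
L_n[f]=\sum_{j=1}^n f(\lambda_j),\qquad S_n[f]=L_n[f]-\E L_n[f].
\]
We call $S_n[f]$ the \textit{linear statistic}, and we study it without any normalization. Our matrices are the following.

\begin{definition}\label{def}
Let $\xi_{ij}$ be independent real or complex random variables with $\E\xi_{ij}=0$ and $\E|\xi_{ij}|^2=1$. Suppose that $\E|\xi_{ij}|^p\le\mu_p$ for every $p$, where $\mu_p$ does not depend on $i,j,n$. Then $M_n=(n^{-1/2}\xi_{ij})_{1\le i,j\le n}$ is an \emph{independent entry matrix} with \emph{atoms} $\xi_{ij}$. Two such matrices \emph{match to four moments} if they have the same values of $\E(\Re\xi_{ij})^k(\Im\xi_{ij})^l$ for all $i,j$ and all $k+l\le4$.
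\end{definition}

This includes the matrices of \cite{Kop}, whose atoms satisfy $\Prob(|\xi_{ij}|>t)\le Ce^{-t^c}$ and also match one another to four moments.

By the circular law \cite{Gir,TV1}, the eigenvalues of $M_n$ spread uniformly over the unit disc. Their fluctuations are hard to study because non-Hermitian spectra are unstable. The usual approach goes through $\log|\det(M_n-z)|$, which is singular whenever $M_n-z$ is, and here this quantity has to be controlled to within $o(1)$.

Central limit theorems for $S_n[f]$ were first found for complex Gaussian atoms by Forrester \cite{For} and by Rider and Vir\'ag \cite{RV}, and for analytic $f$ by Rider and Silverstein \cite{RS}. Kopel \cite{Kop} showed that the limit depends only on four moments of the atoms. His proof combines the sampling and resolvent swapping method of Tao and Vu \cite{TV2} with the rigidity estimates of Bourgade, Yau and Yin \cite{BYY}, and it is written for $f$ supported inside the unit disc. Kopel, O'Rourke and Vu \cite{KOV} treated products of matrices in the bulk, using a local law and a new least singular value estimate. For i.i.d.\ atoms, Cipolloni, Erd\H{o}s and Schr\"oder \cite{CES1,CES2} identified the limit without any moment matching. That stronger conclusion uses local laws for one and two resolvents, together with Dyson Brownian motion.

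We prove the main theorem of \cite{Kop} without any of this machinery.

\begin{theorem}\label{main}
Let $M_n^1$ and $M_n^2$ be independent entry matrices which match to four moments, and let $f$ be a compactly supported $C^2$ function on $\C$. If the linear statistic $S_n^1[f]$ of $M_n^1$ converges in distribution to a law $\chi$, then so does the linear statistic $S_n^2[f]$ of $M_n^2$.
\end{theorem}

The theorem follows from a four moment lemma with error $O(n^{-1/20})$, Lemma \ref{four} below. As in \cite{Kop}, it transfers the Gaussian result of \cite{RV} to other atoms.

\begin{corollary}
If the atoms of $M_n$ match the standard complex Gaussian to four moments and $f\in C_c^2(\C)$ is real, then $S_n[f]$ converges to a centered normal law with variance
\[
\frac1{4\pi}\int_{|z|<1}|\nabla f|^2\,d^2z+\frac12\sum_{k\in\mathbb Z}|k|\,|\hat f(k)|^2,
\]
where $\hat f(k)$ are the Fourier coefficients of $f$ on the unit circle.
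\end{corollary}

We regularize the determinant at a scale slightly below $1/n$, and then rely on two observations. First, the regularized determinant is a quadratic polynomial in each entry. Swapping an entry therefore needs only an upper bound on the diagonal of a resolvent. Such a bound follows from Schur's formula used up to constant factors, so there is no limiting equation to solve and the edge plays no special role.

Second, the regularization error need not be controlled for every $z$. By subharmonicity, its average over a tiny disc is bounded by its value at the \emph{best} point of the disc. If the error were large at every point, one row of the matrix would nearly satisfy many independent linear equations, which is extremely unlikely. This argument (Lemma \ref{step}) takes the place of Littlewood--Offord theory, and we do not know an earlier use of it.

Several other ideas are borrowed. The swapping strategy is Lindeberg's, as used in \cite{TV2,Kop}, and regularization below the scale $1/n$ appears in \cite{CES1}. Lemma \ref{diag} is a crude form of the Schur complement approach to delocalization of Erd\H{o}s, Schlein and Yau \cite{ESY}. Lemma \ref{point} adapts the distance method of Rudelson and Vershynin \cite{RuV}. The distance bound in Lemma \ref{conc} and the negative second moment identity are used as in \cite{TV1}. Controlling a logarithmic integral from one good point is an idea of Do, Nguyen and Vu \cite{DNV,NV} for random polynomials. Sah, Sahasrabudhe and Sawhney \cite{SSS} avoid the usual least singular value estimates by exposing rows and columns one at a time. Han and Song \cite{HS} avoid them by a second moment method, for atomless entries satisfying a Dini condition. Those two papers concern the limiting spectral measure, for which an error $o(n)$ in the log-determinant is enough.

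We do not revisit the separate computations for the real Ginibre ensemble in \cite{Kop}, and we have not tried to optimize exponents.

Section 2 sets up the regularization, proves the resolvent estimates and derives Theorem \ref{main}. It assumes one proposition, which says that the regularization error is small. Section 3 proves that proposition.

\section{Universality of Linear Statistics}

\subsection{Preliminary Reductions}

We drop the subscript $n$ and take $n$ large. Fix $K\ge1$ such that $f$ is supported in $\{|z|\le K\}$, and set
\[
\delta=\frac1{1000},\qquad \eta_0=n^{-1+\delta},\qquad \eta=n^{-13/12}.
\]
Constants $C,c>0$ may depend on $K$, on the $\mu_p$ and on the test functions. An event holds \textit{with overwhelming probability} (w.o.p.) if it fails with probability $O(n^{-A})$ for every fixed $A$. Such bounds will be uniform in $z$, in all indices, and over all matrices in Definition \ref{def} with the given $\mu_p$. For example, $\|M\|\le n$ w.o.p.

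Write $Y=Y(z)=M-z$, let $\sigma_j$ be its singular values, and define
\[
\Phi_s(z)=\log\det(YY^*+s^2),\qquad D(z)=\Phi_\eta(z)-\Phi_0(z)\ge0 .
\]
Since $\frac1{2\pi}\log|z|$ is the fundamental solution of the Laplacian, we have Girko's formula, and we define its regularization alongside it:
\[
L[f]=\frac1{4\pi}\int\Delta f(z)\,\Phi_0(z)\,d^2z,\qquad
\tilde L[f]=\frac1{4\pi}\int\Delta f(z)\,\Phi_\eta(z)\,d^2z .
\]
The following is proved in Section 3.

\begin{proposition}\label{reg}
We have $\E\int_{|z|\le K}D(z)\,d^2z\le Cn^{-1/20}$. Consequently $\E|L[f]-\tilde L[f]|\le Cn^{-1/20}$.
\end{proposition}

We use two classical facts about a row vector $\xi$ of independent atoms. First, for a deterministic matrix $B$, a deterministic column $\nu$ and $p\ge2$,
\begin{equation}\label{moments}
\E|\xi\nu|^p\le C_p\|\nu\|^p,\qquad \E|\xi B\xi^*-\Tr B|^p\le C_p(\Tr BB^*)^{p/2}.
\end{equation}
These are the Marcinkiewicz--Zygmund inequality and \cite[Lemma B.26]{BS}. Second, if $\|\nu\|=1$, then
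\begin{equation}\label{BE}
\sup_{\zeta\in\C}\Prob(|\xi\nu-\zeta|\le\epsilon)\le C(\epsilon+\|\nu\|_\infty).
\end{equation}
Indeed, the real or the imaginary part of $\xi\nu$ has variance at least $1/2$, and the third absolute moments of its summands add up to at most $\mu_3\|\nu\|_\infty$. So (\ref{BE}) follows from the Berry--Esseen theorem \cite[Chapter V]{Pet}.

\begin{lemma}\label{conc}
Let $x=n^{-1/2}\xi$, let $\omega$ be a deterministic row, and let $B$ be deterministic and positive semidefinite. The form $Q=(x+\omega)B(x+\omega)^*$ has mean $\E Q=n^{-1}\Tr B+\omega B\omega^*$, and w.o.p.
\[
|Q-\E Q|\le\tfrac12\E Q+n^{-1+\delta/4}\|B\| .
\]
In particular, $x$ is w.o.p.\ at distance at least $n^{-1/2}$ from any given affine subspace of codimension at least $n^\delta$.
\end{lemma}

\begin{proof}
We have $\Tr B^2\le\|B\|\Tr B$ and $\|B\omega^*\|^2\le\|B\|\,\omega B\omega^*$. Hence (\ref{moments}) bounds the $L^p$ norm of $Q-\E Q$ by $C_p(\|B\|\,\E Q/n)^{1/2}$. By Markov's inequality, $|Q-\E Q|\le n^{\delta/8}(\|B\|\,\E Q/n)^{1/2}$ w.o.p., and the arithmetic-geometric mean inequality gives the first claim. For the second, let $-\omega$ be a point of the subspace and let $B$ project onto its normal space. Then $Q$ is the squared distance, and $Q\ge\frac12n^{-1+\delta}-n^{-1+\delta/4}\ge n^{-1}$.
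\end{proof}

\subsection{Two Resolvent Estimates}

For $s>0$ define
\[
u_a(s)=s\,(YY^*+s^2)^{-1}_{aa},\qquad v_a(s)=s\,(Y^*Y+s^2)^{-1}_{aa}.
\]
These numbers lie in $(0,1/s]$. By the spectral theorem, $su_a(s)$ increases with $s$ and $u_a(s)/s$ decreases. Let $y$ be row $a$ of $Y$, and let $Y'$ be $Y$ with that row deleted. Schur's complement formula and the identity $1-Y'^*(Y'Y'^*+s^2)^{-1}Y'=s^2(Y'^*Y'+s^2)^{-1}$ give
\begin{equation}\label{schur}
\frac1{u_a(s)}=s+yBy^*,\qquad B=s\,(Y'^*Y'+s^2)^{-1}.
\end{equation}

\begin{lemma}\label{diag}
Fix $z$. Then w.o.p., for all $a$ and all $s>0$,
\[
u_a(s),\ v_a(s)\le20\max(1,\eta_0/s).
\]
\end{lemma}

\begin{proof}
It is enough to treat $u_a$, since $M^*$ is also an independent entry matrix. As $su_a(s)$ is increasing and $u_a(s)\le1/s$, it is enough to show that $u_a(s)\le10$ at the dyadic scales $s=2^{-k}\in[\eta_0,1]$. Put
\[
\bar u=\frac1n\sum_au_a(s),\qquad w=w(s)=s+\bar u,\qquad \theta=n^{-\delta/2}.
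\]

Let $Y''$ be $Y'$ with column $a$ deleted, and let $x^*$ be that column. The identity (\ref{schur}), applied to $Y'^*$, reads
\[
\frac1{B_{aa}}=s+xB'x^*,\qquad B'=s\,(Y''Y''^*+s^2)^{-1}.
\]
Here $x$ is centered, because the diagonal entry has already been removed. It is independent of $B'$. Likewise $y$ is independent of $B$, and its mean is $-ze_a^T$.

By interlacing, adding a positive rank one matrix to a positive semidefinite $A$ lowers $\Tr s(A+s^2)^{-1}$ by an amount in $[0,1/s]$. Also $\Tr s(Y'Y'^*+s^2)^{-1}=\Tr B-1/s$. It follows that $n^{-1}\Tr B$ and $n^{-1}\Tr B'$ are both within $1/(ns)\le n^{-\delta}$ of $\bar u$. Since $\|B\|,\|B'\|\le n^{1-\delta}$, Lemma \ref{conc} shows that w.o.p., for all $a$ and all the dyadic scales,
\begin{align}
\tfrac12\big(w+|z|^2B_{aa}\big)-\theta&\le1/u_a\le2\big(w+|z|^2B_{aa}\big)+\theta,\label{first}\\
\tfrac12w-\theta&\le1/B_{aa}\le2w+\theta.\label{second}
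\end{align}
The rest of the argument is deterministic.

Suppose $|z|>1/4$. The lower bound in (\ref{first}) and the upper bound in (\ref{second}) give
\[
\frac1{u_a}\ge\frac{2w+\theta}4+\frac{|z|^2}{2(2w+\theta)}-2\theta\ge\frac{|z|}{\sqrt2}-2\theta\ge\frac1{10}.
\]

Suppose $|z|\le1/4$. At a scale where $w\ge1/6$, (\ref{second}) gives $B_{aa}\le4/w$, and then (\ref{first}) gives $1/u_a\le3w+1/(2w)$ for every $a$. Since $w\ge\bar u$, we obtain $3w^2+\frac12\ge1$, and so $w\ge1/3$. Now $w(1)\ge1$ and $w(s/2)\ge w(s)/2$. By induction, $w\ge1/3$ at all the dyadic scales, and (\ref{first}) yields $1/u_a\ge\frac16-\theta\ge\frac1{10}$.
\end{proof}

Next we describe how $\Phi_\eta(z)$ depends on a single entry. We identify $\C$ with $\R^2$ when taking derivatives.

\begin{lemma}\label{entry}
Fix $a,b,z$, and regard $\Phi_\eta(z)$ as a function of the $(a,b)$ entry $t$ of $M$. There is a $1$-Lipschitz function $\rho_z(t)\ge\eta/2$, determined by the other entries, such that
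\[
|\nabla_t^k\Phi_\eta(z)|\le C_k\,\rho_z(t)^{-k}\qquad(k\ge1).
\]
Moreover, $\rho_z(M_{ab})\ge c\,\eta/\eta_0$ w.o.p.
\end{lemma}

\begin{proof}
Let $q(t)=\det(YY^*+\eta^2)$. This is the determinant of
\[
H=\begin{pmatrix}\eta&Y\\-Y^*&\eta\end{pmatrix}.
\]
Block inversion shows that the submatrix of $H^{-1}$ on the indices $a$ and $n+b$ is
\[
R=\begin{pmatrix}u_a(\eta)&-\bar g\\ g&v_b(\eta)\end{pmatrix},\qquad g=\big(Y^*(YY^*+\eta^2)^{-1}\big)_{ba}.
\]
Changing $t$ to $t+h$ alters $H$ only on these indices, so
\begin{equation}\label{quad}
\frac{q(t+h)}{q(t)}=\det\left(1+\begin{pmatrix}0&h\\-\bar h&0\end{pmatrix}R\right)=|1+hg|^2+|h|^2u_a(\eta)v_b(\eta).
\end{equation}
Completing the square, we get $q(t)=\alpha(|t-t_0|^2+\beta)$ with $\alpha,\beta>0$. Set $\rho_z(t)=(|t-t_0|^2+\beta)^{1/2}$. This is the distance in $\R^3$ from $(t,0)$ to $(t_0,\sqrt\beta)$. It is therefore $1$-Lipschitz, and $\Phi_\eta=\log\alpha+2\log\rho_z$ obeys the stated derivative bounds. The coefficient of $|h|^2$ in (\ref{quad}) is
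\[
\rho_z(t)^{-2}=|g|^2+u_a(\eta)v_b(\eta)\le4/\eta^2 .
\]

For the last claim, note that
\[
\frac{\sigma}{\sigma^2+\eta^2}\le\frac2{\sigma+\eta}\le2\int_\eta^\infty\frac{ds}{\sigma^2+s^2}\qquad(\sigma\ge0).
\]
Expanding $g$ in singular vectors and applying Cauchy--Schwarz gives
\[
|g|\le2\int_\eta^\infty\sqrt{u_a(s)v_b(s)}\,\frac{ds}s .
\]
Use Lemma \ref{diag} for $s\le1$, and $u_a,v_b\le1/s$ for $s>1$. Then w.o.p.\ $|g|\le C(\eta_0/\eta+\log n)\le C\eta_0/\eta$, and also $u_a(\eta),v_b(\eta)\le20\eta_0/\eta$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We prove the following quantitative statement.

\begin{lemma}\label{four}
Let $M^1$ and $M^2$ match to four moments, and let $f\in C^2_c(\C)$ be real. Let $G\in C^5(\R)$ have bounded derivatives of orders $1$ to $5$. Then
\[
\big|\E G(L^1[f])-\E G(L^2[f])\big|\le Cn^{-1/20}.
\]
\end{lemma}

To deduce the theorem for real $f$, take first $G(x)=x$, which compares the means. Then take $G(x)=\cos\gamma x$ and $G(x)=\sin\gamma x$. Together these show that $\E e^{i\gamma S^1[f]}-\E e^{i\gamma S^2[f]}\to0$ for each $\gamma\in\R$, and L\'evy's continuity theorem applies. For complex $f$, apply this to the real linear combinations of $\Re f$ and $\Im f$.

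\begin{proof}
By Proposition \ref{reg}, we may replace $L$ with $\tilde L$. Take $M^1$ and $M^2$ independent, and pass from one to the other by exchanging one entry at a time. Every intermediate matrix satisfies Definition \ref{def}.

Consider the exchange at position $(a,b)$, and let $F(t)$ be the value of $\tilde L[f]$ when that entry equals $t$. Put
\[
J(t)=\int_{|z|\le K}\big(1+\rho_z(t)^{-5}\big)\,d^2z .
\]
Lemma \ref{entry} and H\"older's inequality give $|\nabla^kF|\le CJ^{k/5}$ for $1\le k\le5$. By the chain rule, $|\nabla^5(G\circ F)|\le CJ$. If $x$ is either $M^1_{ab}$ or $M^2_{ab}$, Taylor's theorem at $t=0$ gives
\[
G(F(x))=P(x)+O\Big(|x|^5\sup_{0\le\lambda\le1}J(\lambda x)\Big).
\]
Here $P$ is a polynomial of degree at most four in $\Re x$ and $\Im x$, whose coefficients are integrable functions of the other entries. Thus $\E P(x)$ is the same for both choices of $x$.

Fix $z$. W.o.p.\ we have $|x|\le n^{-1/4}$ and $\rho_z(x)\ge cn^{-1/12-\delta}$. Since $\rho_z$ is $1$-Lipschitz, $\rho_z(\lambda x)\ge\frac c2n^{-1/12-\delta}$ then holds for all $\lambda\in[0,1]$. On the exceptional event we use $\rho_z\ge\eta/2$ and Cauchy--Schwarz. This gives
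\[
\E\Big[|x|^5\sup_{0\le\lambda\le1}\big(1+\rho_z(\lambda x)^{-5}\big)\Big]\le Cn^{-5/2+5/12+5\delta}.
\]
Integrating in $z$ and summing over the $n^2$ exchanges, we find a total error of $O(n^{-1/12+5\delta})$.
\end{proof}

\section{Removing the Regularization}

\subsection{Preliminary Calculations}

The expectation of $D(z)$ can be infinite, as it is for $\pm1$ atoms at $z=0$. We therefore average over a small disc. Fix $z_0$ with $|z_0|\le K+1$, and set
\[
r=n^{-3},\qquad U=\{z:|z-z_0|\le r\},\qquad \bar D(z_0)=\frac1{\pi r^2}\int_UD(z)\,d^2z .
\]

Each $\sigma_j$ is $1$-Lipschitz in $z$, so $\Phi_\eta$ is $(n/\eta)$-Lipschitz. The function $\Phi_0=2\log|\det(M-z)|$ is subharmonic. Hence the average of $D$ over the disc of radius $2r$ about any point $z$ is at most $D(z)+2rn/\eta$. If $z\in U$, that disc contains $U$. As $D\ge0$, we conclude that
\begin{equation}\label{harnack}
\bar D(z_0)\le4\min_{z\in U}D(z)+8n^{-11/12}.
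\end{equation}
For exceptional events we need only a crude bound. The average of $\log|z-\lambda|$ over $U$ is at least $\log r-\frac12$ for every $\lambda\in\C$. Therefore
\begin{equation}\label{crude}
\bar D(z_0)\le Cn\log(n+\|M\|),\qquad\text{and so}\qquad \E\bar D(z_0)^2\le Cn^3 .
\end{equation}

We bound the minimum in (\ref{harnack}) in two ways. The value at the center is usually small, and w.o.p.\ the minimum is not large.

\subsection{The Error at a Fixed Point}

\begin{lemma}\label{point}
For every $z$, we have $\E\min(D(z),1)\le Cn^{\delta-1/18}$.
\end{lemma}

\begin{proof}
We start from
\[
\tfrac12\min(D,1)\le1-e^{-D}=1-\prod_j\Big(1-\frac{\eta^2}{\sigma_j^2+\eta^2}\Big)\le\sum_j\frac{\eta^2}{\sigma_j^2+\eta^2}=\sum_a\eta u_a(\eta).
\]
Fix $a$, let $y$ and $Y'$ be as in (\ref{schur}), and put $\ell=n^{-5/9}$. Choose a unit vector $\nu$ with $Y'\nu=0$ as a measurable function of $Y'$. At $s=\eta$, the vector $\nu$ is an eigenvector of $B$ with eigenvalue $1/\eta$. So (\ref{schur}) shows that $\eta u_a(\eta)\le\eta^2/\ell^2$ whenever $|y\nu|>\ell$.

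Suppose instead that $\|Y\nu\|=|y\nu|\le\ell$, and that the conclusion of Lemma \ref{diag} holds. Then $\eta u_a(\eta)\le20\eta_0$. Also, by Cauchy--Schwarz, for every $b$,
\[
|\nu_b|^2\le\nu^*(Y^*Y+\ell^2)\nu\cdot(Y^*Y+\ell^2)^{-1}_{bb}\le2\ell\,v_b(\ell)\le40\ell .
\]
The condition $\|\nu\|_\infty^2\le40\ell$ involves only $Y'$. Conditioning on $Y'$ and applying (\ref{BE}), we get
\[
\Prob\big(|y\nu|\le\ell,\ \|\nu\|_\infty^2\le40\ell\big)\le C(\ell\sqrt n+\sqrt\ell)\le Cn^{-1/18}.
\]
Since $\eta u_a(\eta)\le1$ always holds, it follows that
\[
\E\,\eta u_a(\eta)\le\eta^2/\ell^2+C\eta_0n^{-1/18}+Cn^{-2}.
\]
Now sum over $a$, noting that $n\eta^2/\ell^2=n^{-1/18}$ and $n\eta_0=n^\delta$.
\end{proof}

\subsection{The Error on a Small Disc: Proof of Proposition \ref{reg}}

Let $Y_j(z)$ consist of the first $j$ rows of $Y(z)$, and define
\[
V_j(z)=\det\big(Y_j(z)Y_j(z)^*\big)^{1/2},\qquad W_j=\max_{z\in U}V_j(z),\qquad m=\lceil n^\delta\rceil .
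\]
Thus $V_n=|\det Y|$, and $V_{j+1}$ is $V_j$ times the distance from row $j+1$ to the span of the earlier rows. At a given $z$, a new row may make the volume vanish. The next lemma shows that it is very unlikely to make the volume tiny on all of $U$.

\begin{lemma}\label{step}
If $n-m\le j<n$, then $W_{j+1}\ge n^{-9m}W_j$ w.o.p.
\end{lemma}

\begin{proof}
Condition on the first $j$ rows of $M$. By the Cauchy--Binet formula, $V_j(z)=\|P(z)\|$, where $P(z)$ is the vector of $j\times j$ minors of $Y_j(z)$. This is a polynomial of degree at most $n$. It is not identically zero, because the leading minor is a characteristic polynomial. So $W_j>0$.

Bernstein's inequality states that $\max_U|p'|\le(n/r)\max_U|p|$ for a polynomial $p$ of degree at most $n$. Applied to $\langle P(z),e\rangle$ for unit vectors $e$, it gives $\|P'\|\le nW_j/r$ on $U$. Hence $V_j\ge W_j/2$ on a segment in $U$ of length $r/(2n)$ starting at a maximum point. On this segment choose $z_1,\dots,z_m$ with
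\[
|z_k-z_l|\ge n^{-5}\qquad(k\ne l).
\]
For each $k$, choose a unit vector $\nu_k$ with $Y_j(z_k)\nu_k=0$ which is supported on the first $j+1$ coordinates. This is possible because there are $j$ equations in $j+1$ unknowns. We regard $\nu_k$ as an element of $\C^{j+1}$, and let $T$ be the matrix with columns $\nu_1,\dots,\nu_m$. All these choices depend only on the first $j$ rows.

Let $\mathcal E$ be the event that $\|M\|\le n$ and $W_{j+1}<n^{-9m}W_j$. It suffices to show that $\mathcal E$ fails w.o.p. Let $A$ be the leading $(j+1)\times(j+1)$ block of $M$, and put $\tau=n^{-8m}$. The first $j$ coordinates of $(A-z_k)\nu_k$ vanish. The modulus of the last is at most the distance from row $j+1$ of $Y(z_k)$ to the span of the earlier rows, which is $V_{j+1}(z_k)/V_j(z_k)\le2W_{j+1}/W_j$. So on $\mathcal E$,
\begin{equation}\label{approx}
\|(A-z_k)\nu_k\|\le\tau\qquad(1\le k\le m).
\end{equation}

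Eigenvectors for distinct eigenvalues are linearly independent, and the usual proof of this fact is quantitative. We claim that on $\mathcal E$,
\begin{equation}\label{indep}
\|T\kappa\|\ge n^{-7m}\|\kappa\|\qquad\text{for all }\kappa\in\C^m .
\end{equation}
Let $\kappa_k$ be a coordinate of $\kappa$ of largest modulus, and let $p(\zeta)=\prod_{l\ne k}(\zeta-z_l)$. Then $p(z_l)=0$ for $l\ne k$, while $|p(z_k)|\ge n^{-5m}$. Each factor of $p(A)$ has norm at most $2n$. Replacing $A$ by $z_l$ in one factor at a time and using (\ref{approx}), we get $\|p(A)\nu_l-p(z_l)\nu_l\|\le m(2n)^m\tau$ for every $l$. Therefore
\[
(2n)^m\|T\kappa\|\ge\|p(A)T\kappa\|\ge|\kappa_k|\big(n^{-5m}-m^2(2n)^m\tau\big)\ge\frac{n^{-5m}}{2\sqrt m}\|\kappa\|,
\]
which implies (\ref{indep}).

Whether (\ref{indep}) holds is determined by the first $j$ rows. If it fails, then $\mathcal E$ cannot occur. If it holds, let $x$ be the last row of $A$, and let $\omega$ be the row with entries $\omega_k=z_k(\nu_k)_{j+1}$. The set $\{x':x'T=\omega\}$ is then an affine subspace of codimension $m$, fixed by the conditioning. On $\mathcal E$, (\ref{approx}) gives $\|xT-\omega\|\le\sqrt m\,\tau$. By (\ref{indep}), the distance from $x$ to this subspace is then at most $\sqrt m\,\tau n^{7m}<n^{-1/2}$. By Lemma \ref{conc}, w.o.p.\ this does not happen.
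\end{proof}

\begin{lemma}\label{best}
W.o.p., $\min_{z\in U}D(z)\le n^{3\delta}$.
\end{lemma}

\begin{proof}
Let $Z=Y_{n-m}(z_0)$, and let $d_i$ be the distance from row $i$ of $Z$ to the span of its other rows. That span has codimension greater than $m$, so Lemma \ref{conc} gives $d_i\ge n^{-1/2}$ for all $i$, w.o.p. Then $ZZ^*$ is invertible, and $(ZZ^*)^{-1}_{ii}=d_i^{-2}$ by Schur's formula. Hence $\Tr(ZZ^*)^{-1}\le n^2$, and
\[
\det(ZZ^*+\eta^2)\le e^{\eta^2n^2}\det(ZZ^*)\le eW_{n-m}^2 .
\]
The determinant of a positive definite matrix is at most the product of the determinants of two complementary diagonal blocks. Using this and $\|Y(z_0)\|\le2n$, we have w.o.p.
\[
\Phi_\eta(z_0)\le2\log W_{n-m}+Cm\log n .
\]
On the other hand, let $z_*$ maximize $V_n$ on $U$. Applying Lemma \ref{step} $m$ times gives, w.o.p.,
\[
\Phi_0(z_*)=2\log W_n\ge2\log W_{n-m}-18m^2\log n .
\]
Since $\Phi_\eta(z_*)\le\Phi_\eta(z_0)+1$, we obtain $D(z_*)\le Cm^2\log n\le n^{3\delta}$.
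\end{proof}

\begin{proof}[Proof of Proposition \ref{reg}]
By (\ref{harnack}) and Lemma \ref{best}, w.o.p.
\[
\bar D(z_0)\le4\min\big(D(z_0),n^{3\delta}\big)+8n^{-11/12}.
\]
By (\ref{crude}) and Cauchy--Schwarz, the exceptional event contributes $O(n^{-1})$ to $\E\bar D(z_0)$. Lemma \ref{point} now gives
\[
\E\bar D(z_0)\le4n^{3\delta}\,\E\min(D(z_0),1)+Cn^{-11/12}\le Cn^{4\delta-1/18}\le Cn^{-1/20},
\]
uniformly for $|z_0|\le K+1$. Finally, Fubini's theorem and $D\ge0$ give
\[
\int_{|z|\le K}D(z)\,d^2z\le\int_{|z_0|\le K+1}\bar D(z_0)\,d^2z_0 .
\]
Taking expectations proves the proposition, and with it Theorem \ref{main}.
\end{proof}

\end{document}
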